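\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Xirr}{\mathcal{X}^{\mathrm{irr}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Qc}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sums of adjoint Reidemeister torsions]{Vanishing and non-vanishing of sums of\\ adjoint Reidemeister torsions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gang, Kim and Yoon conjectured that, for a one-cusped hyperbolic 3-manifold with one-dimensional character variety, the reciprocals of the adjoint Reidemeister torsion sum to zero over a generic level set of the trace of any slope. We prove this for every slope on every hyperbolic two-bridge knot exterior and on every hyperbolic once-punctured torus bundle. We also show that the conjecture is false in general: the census manifold v1539 satisfies its hypotheses and violates its conclusion for every slope.
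\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Throughout, $M$ is a compact oriented 3-manifold bounded by a torus, and $\Xirr(M)$ is the variety of irreducible $\SL$-characters of $\pi_1(M)$. A \emph{boundary curve} is an oriented essential simple closed curve $\gamma\subset\partial M$. It determines a trace function $\tr_\gamma$ on $\Xirr(M)$ and, by work of Porti \cite{Por}, an adjoint torsion function $\tau_\gamma$. Guided by the 3d--3d correspondence, Gang, Kim and Yoon proposed the following identity.

\begin{conjecture}[{\cite[Conjecture 1.1]{GKY}}]\label{conj}
If the interior of $M$ is hyperbolic of finite volume and all components of $\Xirr(M)$ are curves, then for every boundary curve $\gamma$ and generic $C\in\C$,
\begin{equation}\label{eq:van}
\sum_{\chi\in\tr_\gamma^{-1}(C)}\frac{1}{\tau_\gamma(\chi)}=0 .
\end{equation}
\end{conjecture}

They proved it for the figure-eight knot. Yoon proved it for hyperbolic twist knots \cite{Y1}, and then for hyperbolic two-bridge knots when $\gamma$ is the meridian \cite{Y2}. Another proof for the meridian of a twist knot is given in \cite{TTY}. Tran and Yamaguchi \cite{TY} proved the conjecture for the once-punctured torus bundles of tunnel number one, which form a one-parameter family. Our first theorem contains all of these cases.

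\begin{theorem}\label{thm:main}
Let $M$ be the exterior of a hyperbolic two-bridge knot, or a hyperbolic once-punctured torus bundle, and let $\gamma$ be any boundary curve. For generic $C\in\C$, the set $\tr_\gamma^{-1}(C)$ is finite, $\tau_\gamma$ is defined on it, and \eqref{eq:van} holds.
\end{theorem}

Our second theorem disproves the conjecture. The census manifold v1539 is hyperbolic with one cusp \cite{HIK}. Its fundamental group and a basis of its peripheral subgroup are recorded in \cite[\S 2]{But}:
\begin{equation}\label{eq:pres}
\begin{gathered}
\langle a,b \mid a^4b^{-2}a^{-1}b^3a^{-1}b^{-2}a^{-1}b^3a^{-1}b^{-2}\rangle,\\
\mu=a^{-1}b,\qquad \lambda=b^{-3}a^5b^{-2}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:counter}
For $M=\mathrm{v1539}$, the variety $\Xirr(M)$ consists of four curves, and $\tau_\mu$ is generically defined on each of them. There is a constant $K\neq0$ such that
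\[
\sum_{\chi\in\tr_\mu^{-1}(C)}\frac{1}{\tau_\mu(\chi)}=\frac{K}{(C^2+1)(C^2-3)(C^2-4)}
\]
for generic $C$. Moreover, \eqref{eq:van} fails for every boundary curve $\gamma$.
\end{theorem}

This manifold has first Betti number two. We do not decide whether Conjecture~\ref{conj} holds for all knots in $S^3$.

Theorem~\ref{thm:main} rests on a lower bound for the growth of the torsion. We write $\deg f$ for the order of the pole of $f$ at a given ideal point, and we measure distances between slopes in the Farey graph.

\begin{theorem}\label{thm:growth}
The following hold at every ideal point of $\Xirr(M)$.
\begin{enumerate}
\item Let $M$ be the exterior of the two-bridge knot of type $q/p$, with meridian $\mu$, and let $D$ be the distance from $\infty$ to $q/p$. Then $\deg\tr_\mu>0$ and $\deg\tau_\mu\geq(D-2)\deg\tr_\mu$.
\item Let $M$ be a hyperbolic once-punctured torus bundle whose fibre has boundary $\lambda$, and let $D\geq1$ be the least distance by which the monodromy moves a slope. Then $\deg\tr_\lambda>0$ and $\deg\tau_\lambda\geq\frac D2\deg\tr_\lambda$.
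\end{enumerate}
\end{theorem}

In (1), $D\leq2$ occurs only for the unknot and the torus knots, so $D\geq3$ in the hyperbolic case.

\subsection{The torsion form and its residues}

Let $E_\gamma$ be the eigenvalue of $\gamma$ on a common eigenline of the peripheral subgroup. The form
\begin{equation}\label{eq:omega}
\omega=\frac{1}{\tau_\gamma}\,\frac{dE_\gamma}{E_\gamma}
\end{equation}
does not depend on $\gamma$. It is the torsion form of March\'e \cite{Mar} and B\'enard \cite{Ben}. For $C=c+c^{-1}$, the terms of \eqref{eq:van} are the residues of $c\,\omega/(E_\gamma-c)$ at the points where $E_\gamma=c$.

The use of residues for this problem comes from \cite{GKY,Y1}. We apply it to $\omega$ itself, which handles all slopes at once. Theorem~\ref{thm:growth} shows that $\omega$ has no pole at infinity, and its remaining residues cancel because it is a section of a dualizing sheaf. For v1539, by contrast, $\omega$ has poles at reducible characters that do not cancel.

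To study ideal points we use Bowditch's Markoff maps \cite{Bow}. Recursions of this kind have been applied to two-bridge knots in \cite{ASWY,Che}. The edge paths that we meet are of the kind used by Hatcher--Thurston \cite{HT} and Floyd--Hatcher \cite{FH}, and Ohtsuki \cite{Oht} related such paths to ideal points of two-bridge knots. Our contribution is to compute the order of the torsion along them.

\section{Adjoint Reidemeister torsion as a Jacobian}

\subsection{A short review of the definitions}\label{sec:def}

We follow the conventions of \cite[\S2.1]{Y1}. Let $\g=\mathfrak{sl}_2(\C)$, with the adjoint action of an irreducible representation $\rho$. We only need the case $\tr\rho(\gamma)\neq\pm2$. The traceless part $v$ of $\rho(\gamma)$ then spans the vectors fixed by $\pi_1(\partial M)$.

The representation is \emph{$\gamma$-regular} if $v\otimes\gamma$ is a basis of $H_1(M;\g)$. In that case $\tau_\gamma$ is the sign-refined torsion of $C_*(M;\g)$ with respect to the homology basis $v\otimes\gamma$, $v\otimes\partial M$. Near such a point $\Xirr(M)$ is a smooth curve with coordinate $E_\gamma$. If $\gamma'$ is another boundary curve with $E_{\gamma'}\neq\pm1$ and $dE_{\gamma'}\neq0$, then $\rho$ is also $\gamma'$-regular and
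\[
\tau_{\gamma'}/\tau_\gamma=d\log E_{\gamma'}/d\log E_\gamma .
\]
See \cite[Proposition 3.26 and Theorem 4.1]{Por}. This is why \eqref{eq:omega} is independent of $\gamma$.

The symbol $\doteq$ means equality up to a non-zero factor that does not depend on $\rho$. In particular, the factor is the same on all components.

For an irreducible representation of a free group $F_k$, the sequence
\[
0\to\g\to\g^k\to H^1(F_k;\g)\to0
\]
defines a volume form on the tangent space $H^1(F_k;\g)$ of the character variety. Write $F_3=\langle g_1,\dots,g_4\mid g_1g_2g_3g_4\rangle$ and $t_i=\tr g_i$, and let $X,Y,Z$ be the traces of $g_1g_2$, $g_2g_3$, $g_1g_3$. The character variety of $F_3$ is the Fricke hypersurface $\mathcal F=0$ in these seven coordinates \cite{Gol}. When all $t_i$ equal $t$,
\[
\mathcal F=X^2+Y^2+Z^2+XYZ-2t^2(X+Y+Z)+t^4+4t^2-4 .
\]
The next lemma is known, with explicit constants; see \cite{HP}.

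\begin{lemma}\label{lem:vol}
The volume forms of $F_2=\langle a,b\rangle$ and of $F_3$ are constant multiples of
\[
d\tr a\wedge d\tr b\wedge d\tr ab\quad\text{and}\quad
dt_1\wedge\dots\wedge dt_4\wedge\frac{dX\wedge dY}{\mathcal F_Z}.
\]
\end{lemma}

\begin{proof}
Pulled back to $\SL^k$, the volume form is the contraction of an invariant top form with the three vector fields generating conjugation. It is regular, and it is non-zero wherever the centralizer is finite.

The displayed forms are regular and non-zero at irreducible representations, since these give smooth points of the character variety. For $k=3$ the reducible representations have codimension two. For $k=2$ they form an irreducible hypersurface. At its generic point the centralizer is finite and the three traces have independent differentials, as the pairs
$\left(\begin{smallmatrix}\alpha&1\\0&1/\alpha\end{smallmatrix}\right)$,
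$\left(\begin{smallmatrix}\beta&0\\u&1/\beta\end{smallmatrix}\right)$ show at $u=0$.
In both cases the ratio of the two forms is a unit outside codimension two. It is therefore a unit on $\SL^k$, and so it is constant.
\end{proof}

We will meet three exact sequences of the shape
\[
0\to H^1(M;\g)\to\mathcal V\xrightarrow{\ f\ }\mathcal W\to H^2(M;\g)\to0 .
\]
They are a Mayer--Vietoris sequence, a Wang sequence, and the sequence of a 2-complex relative to its 1-skeleton. Each time, $\mathcal V$ and $\mathcal W$ are sums of spaces $H^1(F_k;\g)$ or $\g$, so they carry volume forms.

Let $\alpha\in\mathcal V^*$ be a non-zero extension of $d\tr_\gamma$, which is evaluation on $v\otimes\gamma$. Let $\beta\in\mathcal W^*$ be evaluation on $v\otimes\partial M$. It is non-zero, because $H^2(M;\g)\to H^2(\partial M;\g)$ is onto. Thus $\rho$ is $\gamma$-regular exactly when $f\colon\ker\alpha\to\ker\beta$ is invertible. The multiplicativity of torsion \cite[\S3]{Tur} then gives
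\begin{equation}\label{eq:det}
\tau_\gamma\doteq\det(f\colon\ker\alpha\to\ker\beta),
\end{equation}
where the kernels carry the volume forms divided by $\alpha$ and $\beta$. The signs in the multiplicativity formula depend only on dimensions, so they do not depend on $\rho$.

\subsection{Adjoint torsions of torus bundles}\label{sec:markoff}

The character variety of the once-punctured torus $\Sigma$ is $\C^3$. Let $x_s$ be the trace of the simple closed curve of slope $s\in\mathbb Q\cup\{\infty\}$, and use the coordinates $(x,y,z)=(x_\infty,x_0,x_1)$. If $(s,s',u)$ and $(s,s',u')$ are adjacent Farey triangles, then
\begin{equation}\label{eq:edge}
x_u+x_{u'}=x_sx_{s'} .
\end{equation}
It follows that every Farey triangle gives polynomial coordinates on $\C^3$. A change of triangle preserves $dx\wedge dy\wedge dz$ up to sign, and it preserves the expression
\[
\kappa=x^2+y^2+z^2-xyz=\tr(\partial\Sigma)+2 .
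\]
Put $\{f,g\}=\det\partial(f,g,\kappa)/\partial(x,y,z)$, so that $\{x,y\}=2z-xy$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\{f,g\}\,dh+\{g,h\}\,df+\{h,f\}\,dg\equiv0\pmod{d\kappa}.
\end{equation}

Let $M$ be a bundle with fibre $\Sigma$, and let $\lambda=\partial\Sigma$. We write $\phi$ for the monodromy and for its actions on slopes and on $\C^3$, so that $x_s\circ\phi=x_{\phi(s)}$. If $\kappa\neq0,4$, then $\rho$ is irreducible on $\Sigma$. The Wang sequence has $f=1-d\phi$ and $\alpha=\pm\beta=d\kappa$. So \eqref{eq:det} recovers Porti's formula \cite[\S4.5]{Por}:
\begin{equation}\label{eq:bundle}
\tau_\lambda\doteq\det\bigl(1-d\phi|_{\ker d\kappa}\bigr).
\end{equation}

\subsection{Adjoint torsions of two-bridge knots}

Let $M$ be the exterior of the two-bridge knot of type $r=q/p$. We may take $p$ and $q$ odd. A four-holed sphere $P$ cuts $M$ into genus two handlebodies $M_1$ and $M_2$. If $c_s\subset P$ is the curve of slope $s$, then $\pi_1(M_1)$ and $\pi_1(M_2)$ are obtained from $\pi_1(P)=F_3$ by killing $c_\infty$ and $c_r$ respectively.

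We arrange that $X,Y,Z$ are the traces of $c_\infty,c_0,c_1$. Then $\pi_1(M_1)$ is free on the meridians $\mu=a=g_2$ and $b=g_3$. For a representation of this group with $\tr a=\tr b=t$, put
\[
U=2-\tr ab,\qquad V=2-\tr a^{-1}b .
\]
Then $U+V=4-t^2$, and the representation is irreducible exactly when $UV\neq0$.

Fix a Farey triangle $(r,r',r'')$. Under a change of sign of two of $x,y,z$, the polynomial $x_s$ transforms like the coordinate whose slope is congruent to $s$ modulo $2$. Hence there are polynomials $R$ and $Q$ such that, on the plane $x=0$,
\[
x_r=z\,R(y^2,z^2),\qquad x_{r'}x_{r''}=y^2z\,Q(y^2,z^2).
\]
At points of this plane where $R=0$, we have
\begin{equation}\label{eq:bracketR}
\{x,x_r\}=4yz^2(R_U-R_V).
\end{equation}

\begin{lemma}\label{lem:bridge}
An irreducible representation of $\pi_1(M_1)$ with $\tr a=\tr b=t$ factors through $\pi_1(M)$ exactly when $R(U,V)=0$. If also $t\neq\pm2$ and $R_U\neq R_V$, then it is $\mu$-regular and
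\begin{equation}\label{eq:bridge}
\tau_\mu\doteq\frac{\{x,x_r\}}{yz\,x_{r'}x_{r''}}\doteq\frac{R_U-R_V}{UQ},
\end{equation}
where $x=0$, $y^2=U$ and $z^2=V$.
\end{lemma}

\begin{proof}
Let $\pi(x,y,z)=(2-x^2,2-y^2,2-z^2)$. Substitution gives
\[
\mathcal F\circ\pi=(x^2+y^2+z^2-4+t^2)^2-x^2y^2z^2 .
\]
So $\pi$ maps the surface $\kappa=4-t^2$ to the surface $\mathcal F=0$ of characters of $P$ with all boundary traces $t$. Crossing a Farey edge exchanges the two roots of a quadratic equation on each surface, and $\pi$ intertwines these exchanges. Therefore $\tr c_s\circ\pi=2-x_s^2$ for all $s$. We also have $\mathcal F_Z\circ\pi=-xy\,\kappa_z$, so
\[
\pi^*\frac{dX\wedge dY}{\mathcal F_Z}=-4\,\frac{dx\wedge dy}{\kappa_z}.
\]

The given representation has character $\pi(0,y,z)$ on $P$. If it kills $c_r$, then $x_r=0$. Conversely, $x_r=0$ gives $\tr c_r=2$ and $\tr c_{r'}+\tr c_{r''}=t^2$, so the character is that of a representation of $\pi_1(M_2)$. An irreducible character determines the representation up to conjugacy, so $c_r$ is killed. This proves the first claim.

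Now apply \eqref{eq:det} to the Mayer--Vietoris map
\[
f\colon H^1(M_1;\g)\oplus H^1(M_2;\g)\to H^1(P;\g).
\]
The differentials of the meridional traces map the source and the target onto $\C^4$. The coordinates are indexed by the four bridges and by the four components of $\partial P$, respectively. The induced map $\C^4\to\C^4$ is a constant incidence matrix of rank three. The functional $\alpha$ is one of the coordinates. By the Mayer--Vietoris sequence of $\partial M$, the functional $\beta$ is the alternating sum of the $dt_i$, taken in their order along the knot.

These quotients therefore contribute a constant to the determinant. By Lemma~\ref{lem:vol}, what remains is
\[
\tau_\mu\doteq\frac{dX\wedge dY}{\mathcal F_Z}(\xi_1,\xi_2).
\]
Here $\xi_i$ is tangent to the line of characters of $M_i$ with meridional traces $t$, normalized by $\xi_1(\tr c_0)=\xi_2(\tr c_{r'})=1$.

The vector field $\{x,\cdot\}$ preserves $x$ and $\kappa$, and $\{x,y^2\}=4yz$ where $x=0$. So $\xi_1=-\pi_*\{x,\cdot\}/(4yz)$. In the same way $\xi_2=\pm\pi_*\{x_r,\cdot\}/(4x_{r'}x_{r''})$. Here the sign depends only on the triangle, and the denominator is non-zero by irreducibility. The form $dx\wedge dy/\kappa_z$ takes the value $\{x,x_r\}$ on the pair $\{x,\cdot\},\{x_r,\cdot\}$. Together with \eqref{eq:bracketR}, this gives \eqref{eq:bridge}.
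\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:growth}}

We use the residue theorem in the following form.

\begin{lemma}\label{lem:res}
Let $\Y$ be a quasi-projective local complete intersection of pure dimension one whose non-complete components are generically reduced. Let $E$ be an invertible function on $\Y$. Let $\omega$ be a section of the dualizing sheaf that is holomorphic at each point at infinity. Then $\sum_{E=c}\omega/d\log E=0$ for generic $c$.
\end{lemma}

\begin{proof}
Complete $\Y$ by adding smooth points, and let $\mathcal K$ be the dualizing sheaf of the resulting proper curve. For generic $c$, the equation $E=c$ defines a reduced finite set $\Delta$ of smooth points, none of them at infinity. Then $c\,\omega/(E-c)$ is a global section of $\mathcal K(\Delta)$. Its image under
\[
H^0(\mathcal K(\Delta))\to H^0(\mathcal K(\Delta)|_\Delta)\to H^1(\mathcal K)\xrightarrow{\ \mathrm{Tr}\ }\C
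\]
is the sum of its residues along $\Delta$. This image is zero by exactness.
\end{proof}

Now fix a curve in $\C^3$ and a point at infinity on it. Call a slope $s$ \emph{bounded} if $\deg x_s\leq0$ there, with the convention $\deg0=-\infty$. No Farey triangle has three bounded vertices. The next lemma is a non-archimedean version of Bowditch's connectedness argument \cite{Bow}.

\begin{lemma}\label{lem:conn}
If neither end of a Farey edge is bounded, then on one side of it the degrees of the successive new vertices are positive and strictly increasing along every strip of triangles leading away from the edge. Consequently, any two bounded slopes are joined by a path of bounded slopes.
\end{lemma}

\begin{proof}
Let the edge be $\{s,s'\}$. By \eqref{eq:edge}, one of the opposite vertices $u$ has $\deg x_u\geq\deg x_s+\deg x_{s'}$. The next value across $\{s,u\}$ is $x_sx_u-x_{s'}$, which has degree $\deg x_s+\deg x_u$. The same applies across $\{s',u\}$, and the first claim follows by induction.

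Two distinct non-adjacent bounded slopes are separated by a finite non-zero number of edges. By the first claim, any such edge has a bounded end. That end is separated from each of the two slopes by fewer edges. The second claim follows by induction on the number of separating edges.
\end{proof}

Let $S_n$ be the Chebyshev polynomials, with $S_0=0$, $S_1=1$ and $S_{n+1}(x)+S_{n-1}(x)=xS_n(x)$. For $n\geq1$ the roots of $S_n$ are simple.

\begin{lemma}\label{lem:step}
Let $s_0,s_1,\dots$ be a path of bounded slopes with at least one edge and with $s_{i-1}\neq s_{i+1}$. Put $f_i=x_{s_i}$ and $\nu=\frac12\deg\kappa$. Then $\nu>0$, both vertices opposite an edge of the path have degree $\nu$, and $\deg\{f_i,f_{i+1}\}=\nu$. Moreover, as covectors of $\C^3$ at generic points of the curve,
\begin{equation}\label{eq:rec}
df_{i+1}\equiv a_i\,df_i+b_i\,df_{i-1}\pmod{d\kappa},\qquad \deg a_i=\nu,\quad\deg b_i=0 .
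\end{equation}
\end{lemma}

\begin{proof}
Use the coordinates of a Farey triangle in which $x=f_i$ and $y=f_{i-1}$. The third coordinate $z$ is unbounded. So $\deg\kappa=2\deg z>0$, and $\{x,y\}=2z-xy$ has degree $\nu$.

Choose the triangle on the side of $s_{i+1}$. Applying \eqref{eq:edge} around $s_i$ gives
\[
f_{i+1}=S_n(x)z-S_{n-1}(x)y
\]
for some $n\geq1$. Since $f_{i+1}$ is bounded, the limiting value of $x$ is a root of $S_n$. That root is simple, so $\deg S_n'(x)=0$. Hence
\[
\{f_{i-1},f_{i+1}\}=\bigl(S_n'(x)z-S_{n-1}'(x)y\bigr)(xy-2z)+S_n(x)(2x-yz)
\]
has degree exactly $2\nu$. Now \eqref{eq:cramer} gives \eqref{eq:rec} with
\[
a_i=\frac{\{f_{i-1},f_{i+1}\}}{\{f_{i-1},f_i\}},\qquad b_i=-\frac{\{f_i,f_{i+1}\}}{\{f_{i-1},f_i\}}.\qedhere
\]
\end{proof}

\subsection{For two-bridge knots}

Take a point at infinity on a component of the curve $x=R(y^2,z^2)=0$. The slopes $\infty$ and $r$ are bounded. By Lemma~\ref{lem:conn} there is a shortest path of bounded slopes $\infty=s_0,\dots,s_k=r$, and $k\geq D$. From \eqref{eq:rec},
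\[
\{f_0,f_{i+1}\}=a_i\{f_0,f_i\}+b_i\{f_0,f_{i-1}\}.
\]
By induction $\deg\{f_0,f_i\}=i\nu$ for $i\geq1$. In particular $\deg\{x,x_r\}=k\nu$. By \eqref{eq:bracketR}, none of $U$, $V$, $R_U-R_V$ vanishes identically on the component. Also $\deg t=\nu>0$, because $\kappa=4-t^2$.

Since $x_\infty=0$, the product of the values at any two consecutive neighbours of $\infty$ is $\pm yz$. Taking $s_1$ as one of them gives $\deg yz\leq\nu$. Likewise $\deg x_{r'}x_{r''}\leq\nu$. So \eqref{eq:bridge} yields $\deg\tau_\mu\geq(k-2)\nu$. This inequality is unaffected by passing to a finite cover of the curve, so Theorem~\ref{thm:growth}(1) follows.

Now suppose that the knot is hyperbolic. Let $\Y\subset\C^*\times\C$ be defined by
\[
F(m,V)=R\bigl(4-(m+m^{-1})^2-V,\ V\bigr)=0 .
\]
On every component of $\Y$, the function $m$ is non-constant and $UVF_V\not\equiv0$. In particular $\Y$ is reduced. By Lemma~\ref{lem:bridge} and continuity,
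\[
a\mapsto\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}m&0\\V&m^{-1}\end{pmatrix}
\]
is a representation of $\pi_1(M)$ at every point of $\Y$. Peripheral elements commute with $a$, so they are upper triangular. The upper left entry $E_\gamma$ is thus an invertible function on $\Y$.

By \eqref{eq:bridge},
\[
\omega\doteq\frac{UQ}{F_V}\,\frac{dm}{m}.
\]
Up to sign this is the Poincar\'e residue of $UQ\,dm\wedge dV/(mF)$, so it is a section of the dualizing sheaf. At a point at infinity, $dm/m$ has a simple pole, and $1/\tau_\mu$ vanishes because $D\geq3$. Hence Lemma~\ref{lem:res} applies.

For generic $c$, the points with $E_\gamma=c$ are irreducible and $\gamma$-regular. They correspond bijectively to $\tr_\gamma^{-1}(c+c^{-1})$, since the two points $(m^{\pm1},V)$ over a character have reciprocal values of $E_\gamma$. This proves Theorem~\ref{thm:main} for two-bridge knots. \qed

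\subsection{For once-punctured torus bundles}

Since $M$ is hyperbolic, no non-trivial power of $\phi$ fixes a slope, and $\phi$ translates a bi-infinite strip of Farey triangles. Take a point at infinity on a curve of fixed points of $\phi$ in $\C^3$. The degrees of the $x_s$ are periodic along the strip, so Lemma~\ref{lem:conn} shows that bounded slopes exist. They form a connected $\phi$-invariant set.

Among all paths of bounded slopes $s_0,\dots,s_k$ with $s_k=\phi(s_0)$, choose one with $k$ least. Then $k\geq D$. Extend it by $s_{i+k}=\phi(s_i)$. An equality $s_{i-1}=s_{i+1}$ would contradict minimality if $k\geq2$, and would give a slope fixed by $\phi^2$ if $k=1$. So Lemma~\ref{lem:step} applies.

The covectors $df_1,df_0$ form a basis modulo $d\kappa$, and $\phi^*df_i=df_{i+k}$. Thus $\phi^*$ is represented by
\[
\begin{pmatrix}a_k&b_k\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_1&b_1\\1&0\end{pmatrix}.
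\]
The determinant of this product has degree $0$. In its trace, $a_1\cdots a_k$ is the only term of highest degree. Therefore
\begin{equation}\label{eq:degbundle}
\deg\det\bigl(1-d\phi|_{\ker d\kappa}\bigr)=\tfrac k2\deg\kappa>0 .
\end{equation}
In particular, $\kappa$ is non-constant on every curve of fixed points. So each level set of $\kappa$ contains only finitely many fixed points.

We next construct $\Y$. Consider triples $(A,B,L)\in\SL^2\times\mathbb P^1$ in which the line $L$ is preserved by $[A,B]$ but not by both $A$ and $B$. The last condition is semistability for $\mathcal O(1)$. The group $\mathrm{PGL}_2(\C)$ acts freely on these triples: a non-scalar matrix that commutes with $A,B$ and preserves $L$ has $L$ as an eigenspace, which $A$ and $B$ would then preserve. So the triples form a principal bundle over a quotient $\mathcal N$ that is projective over $\C^3$. Let $l\colon\mathcal N\to\C^*$ be the eigenvalue of $[A,B]$ on $L$.

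\begin{lemma}\label{lem:N}
The map $l$ is smooth of relative dimension two. The map $\mathcal N\to\C^3$ is an unramified double cover over $\kappa\neq0,4$, and all its fibres have dimension at most one.
\end{lemma}

\begin{proof}
Fix $L=\C e$. Let $\mathfrak n\subset\g$ be the annihilator of $e$, and let $\mathfrak z\subset\g$ be the centralizer of $A$ and $B$. The differential of the commutator map, translated to $\g$, has image $\mathfrak z^\perp$ \cite[\S3.7]{Gol84}. The stabilizer of $L$ is $\mathfrak n^\perp$, and freeness gives $\mathfrak z\cap\mathfrak n^\perp=0$. So $\mathfrak z^\perp+\mathfrak n=\g$, and $(A,B)\mapsto[A,B]e$ is a submersion to $\C^2$. This proves the first claim.

Over an irreducible character, the fibre is the set of eigenlines of $[A,B]$. Over a reducible one, $A$ and $B$ have a common eigenline $L'\neq L$. They are triangular in a basis adapted to $L'$ and $L$. There are finitely many choices for their diagonals, and their two off-diagonal entries determine a point of $\mathbb P^1$.
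\end{proof}

Represent $\phi$ by an automorphism of $\pi_1(\Sigma)$ that fixes $\lambda$, and let $\mu\in\pi_1(\partial M)$ induce it by conjugation. Then $\phi$ acts on $\mathcal N$ and preserves $l$. In local coordinates $(l,u_1,u_2)$, its fixed scheme is cut out by the two functions $u_i-\phi^*u_i$. By Lemma~\ref{lem:N} and the finiteness noted after \eqref{eq:degbundle}, this scheme has dimension at most one. It is therefore a local complete intersection of pure dimension one.

The Poincar\'e residues of the forms
\begin{equation}\label{eq:canon}
\frac{d\log l\wedge du_1\wedge du_2}{(u_1-\phi^*u_1)(u_2-\phi^*u_2)}
\end{equation}
glue to a section of its dualizing sheaf. Indeed, a change of the coordinates $u_i$ multiplies the numerator by the Jacobian determinant. It transforms the two equations by a matrix that equals the Jacobian matrix on the fixed scheme.

At a fixed point, a unique element of $\mathrm{PGL}_2(\C)$ carries the triple to its image under $\phi$. Choosing a lift $\rho(\mu)\in\SL$ of this element defines an \'etale double cover $\Y$ of the fixed scheme. A point of $\Y$ is a representation of $\pi_1(M)$ with a peripheral eigenline $L$, up to conjugacy. The eigenvalue $E_\gamma$ on $L$ is an invertible function on $\Y$.

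The map $\Y\to\C^3$ is proper, so \eqref{eq:degbundle} holds at every point at infinity of $\Y$. It follows that the non-complete components of $\Y$ are generically reduced and generically $\lambda$-regular. On them, by \eqref{eq:bundle}, the section \eqref{eq:canon} is a fixed constant multiple of $\omega=d\log l/\tau_\lambda$. It is holomorphic at infinity by \eqref{eq:degbundle}. Hence Lemma~\ref{lem:res} applies.

It remains to compare $\Y$ with $\Xirr(M)$. Suppose that an irreducible $\rho$ is reducible on the normal subgroup $\pi_1(\Sigma)$. Then it is diagonal there, and $\rho(\mu)$ exchanges the two eigenlines. Such a character is determined by a fixed point with $\kappa=4$, so there are only finitely many of them. Every other irreducible character, together with any peripheral eigenline, gives a point of $\Y$.

So \eqref{eq:bundle} and \eqref{eq:degbundle} prove Theorem~\ref{thm:growth}(2). For generic $c$, the points of $\Y$ with $E_\gamma=c$ are $\gamma$-regular and correspond bijectively to $\tr_\gamma^{-1}(c+c^{-1})$. This completes the proof of Theorem~\ref{thm:main}. \qed

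\section{Proof of Theorem \ref{thm:counter}}

From now on $M=\mathrm{v1539}$, and $a,b,\mu,\lambda$ are as in \eqref{eq:pres}. Put
\[
h=ab^{-3}ab^2,\qquad n=b^{-2}a^4,\qquad r=nh^{-2},\qquad W_k=a^{-1}b^{-2}a^kb^{-3}.
\]
The word $r$ is conjugate to the relator, so the defining relation is $n=h^2$. Let $W^*$ denote a word $W$ read backwards, and let $[g,g']=gg'g^{-1}g'^{-1}$. In the free group,
\begin{equation}\label{eq:free}
[\mu,\lambda]=W_5(W_5^*)^{-1}=a^{-1}[n,h]\,a=a^{-1}[r,h]\,a .
\end{equation}

\subsection{The character variety}

We identify $a,b$ with an irreducible pair of matrices and put $x=\tr a$, $y=\tr b$, $z=\tr\mu$. Irreducibility means $\kappa\neq4$. The matrices $1,a,b,ab$ then form a basis of $M_2(\C)$. Let $\langle W\rangle$ be the coefficient of $ab$ in $W$, and let $J=ab-ba$, so that $\det J=4-\kappa$.

The pair $(a,b)$ is conjugate to its transpose, so reversal of words extends linearly to $M_2(\C)$. Hence $W-W^*=\langle W\rangle J$. The Cayley--Hamilton theorem gives $aJa=bJb=J$ and $a^k=S_k(x)a-S_{k-1}(x)$. Therefore
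\[
\langle aWa\rangle=\langle bWb\rangle=\langle W\rangle,\qquad
\langle a^ib^j\rangle=-\langle b^ja^i\rangle=S_i(x)S_j(y).
\]
We will use $S_4(x)=x(x^2-2)$, $S_5(x)=x^4-3x^2+1$ and $S_4S_6=S_5^2-1$.

Let $e=\tr ab^{-3}=(y^2-1)z-xy$. Then $h=e\,ab^2-b^5$ and $W_1=e\,a^{-1}b^{-2}-a^{-1}ba^{-1}$. We obtain
\begin{gather*}
w:=\tr h=e\bigl(x(y^2-1)-yz\bigr)-(y^5-5y^3+5y),\\
\langle h\rangle=ye,\qquad\langle n\rangle=yS_4(x),\qquad\langle hn\rangle=(y^2-1)S_4(x),\\
\langle W_k\rangle=ye\,S_k(x)-S_5(y)S_{k-1}(x).
\end{gather*}
Put $G=\langle W_5\rangle$. By \eqref{eq:free}, $n$ and $h$ commute exactly when $G=0$.

Let $\mathcal S$ be the part of the surface $G=0$ where $S_5(x)S_5(y)\neq0$, and put $\theta=S_5(y)/S_5(x)$. On $\mathcal S$ we have
\begin{equation}\label{eq:onS}
ye=\theta S_4(x),\qquad\langle W_6\rangle=-\theta,\qquad y(y^2-1)(w-y)=1-\theta^2 .
\end{equation}
The first two are immediate. For the third, note that
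\[
(y^2-1)\bigl(x(y^2-1)-yz\bigr)=xS_5(y)-ye=\theta S_6(x).
\]
Thus $y(y^2-1)(w-y)=\theta^2S_4(x)S_6(x)-S_4(y)S_6(y)=1-\theta^2$.

\begin{lemma}\label{lem:char}
$\Xirr(M)$ is the part with $\kappa\neq4$ of the union of the curves
\[
\Qc=\{x^2+y^2=3,\ y(y^2-1)z=x\},\qquad L_j=\{x=0,\ y=j\}\quad(j=0,\pm1).
\]
\end{lemma}

\begin{proof}
The relation $n=h^2$ implies $\langle n\rangle=\langle h^2\rangle$, $\langle hn\rangle=\langle h^3\rangle$ and $G=0$. These read
\[
\text{(i) } yS_4(x)=wye,\quad
\text{(ii) } (y^2-1)S_4(x)=(w^2-1)ye,\quad
\text{(iii) } yeS_5(x)=S_5(y)S_4(x).
\]
Conversely, they imply the relation when $ye\neq0$. Indeed, (iii) makes $n-h^2$ a linear combination of $h$ and $1$, and (i) and (ii) kill its coefficients.

At a generic point of $\Qc$ we have $\theta=1$ and $ye=S_4(x)$, and so $w=y$ by \eqref{eq:onS}. Hence the relation holds on $\Qc$. On the lines we have $a^2=-1$, together with $b^2=-1$ or $b^3=\mp1$, and the relation follows by substitution.

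We now show that there are only finitely many other irreducible solutions.

\emph{Suppose that $S_4(x)\neq0$.} Then $y\neq0$ by (ii), and $S_4(x)=we$ by (i). So (ii) and (iii) become
\[
(w-y)(wy+1)=0,\qquad yS_5(x)=wS_5(y).
\]
If $y^2=1$, these leave finitely many values of $w$ and $x$, and $w=xz-y$ determines $z$. So assume $y^2\neq1$. If $w=y$, then
\[
(x^2-y^2)(x^2+y^2-3)=0,\qquad y(y^2-1)z=x(x^2+y^2-2).
\]
Either the point lies on $\Qc$, or $(x,z)=\pm(y,2)$ and $\kappa=4$. If $w=-1/y$, then
\[
(y^2-1)^2=x^2y^2(3-x^2),\qquad (y^2-1)z=xy(3-x^2).
\]
These give $xyz=y^2-1$ and $z^2=3-x^2$, so again $\kappa=4$.

\emph{Suppose that $S_4(x)=0$.} Then $a^4=\pm1$, and $ye=0$ by (iii). If $y=0$ and $x\neq0$, then $h^2=n=1$. This is impossible, because $h=za-b$ is not scalar. If $e=0$, then $h=-b^5$ and $b^{12}=\pm1$, which leaves finitely many values of $y$. The equation $e=0$ then determines $z$ if $y^2\neq1$, and forces $x=0$ if $y^2=1$.

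Finally, $\mu=a^{-1}b$ is never scalar for an irreducible pair. By Thurston's dimension bound \cite[Proposition 3.2.1]{CS}, an irreducible character that is non-central on the boundary torus is not isolated. So there are no further solutions at all.
\end{proof}

\subsection{For the curve $\mu$}

On $\Qc$ put $t=y^2$. Then
\[
z^2=Z(t):=\frac{3-t}{t(t-1)^2},\qquad Z'(t)=\frac{2t^2-9t+3}{t^2(t-1)^3}.
\]

\begin{lemma}\label{lem:T}
A generic point of each of the four curves is $\mu$-regular, and $\tau_\mu\doteq T$, where
\[
T=\begin{cases}
\frac32(z^2-4)&\text{on }L_0,\\
4(3-z^2)&\text{on }L_{\pm1},\\
-2t(t-1)(t+1)(2t-3)Z'(t)&\text{on }\Qc.
\end{cases}
\]
\end{lemma}

\begin{proof}
The group is torsion-free with one relator, so its presentation complex is aspherical \cite{Lyn} and homotopy equivalent to $M$. The equivalence is simple, since the Whitehead group of a Haken manifold group vanishes \cite{Wal}. We may therefore apply \eqref{eq:det} to $f=dr\colon H^1(F_2;\g)\to\g$, with $\alpha=dz$. The identity \eqref{eq:free} expresses $\partial M$ in terms of the 2-cell, and gives
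\[
\pm\beta(u)=\tr\bigl(\mu\,a^{-1}(u-huh^{-1})a\bigr)=\tr(Nu),\qquad N=ba^{-1}-h^{-1}ba^{-1}h .
\]

We work at a generic point of one of the curves. It is a smooth point of $\mathcal S$ with $w^2\neq2,4$, and $x$ is non-constant on $\mathcal S$ near it. On $\Qc$ this is clear, and on the lines it follows from the table below. Since $W_5=W_5^*$ there,
\[
a^{-1}hNa\,W_5=b^{-3}ab^3\,W_5^*-a^{-1}b^{-2}ab^2a\,W_5=W_6^*-W_6=\theta J .
\]
In particular $N$ is invertible. By \eqref{eq:free}, $[r,h]=1+G\,aJ(W_5^*)^{-1}a^{-1}$ for all nearby pairs $(a,b)$. Differentiating this gives
\begin{equation}\label{eq:dr}
dr-h\,dr\,h^{-1}=\theta^{-1}dG\cdot hN .
\end{equation}

Let $\hat h=h-h^{-1}$, so that $\hat h^2=w^2-4$. Since $\tr N=\tr hN=0$, the matrices $\hat h$, $\hat hN$, $N$ form an orthogonal basis of $\g$. As $\beta\circ dr=0$, the derivative $dr$ has no $N$-component. For $u\perp\hat h$ we have $u-huh^{-1}=-h\hat hu$. So \eqref{eq:dr} gives
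\[
dr=\sigma\,\hat h-\frac{dG}{\theta(w^2-4)}\,\hat hN
\]
for some covector $\sigma$. The volume form $\tr(u_1u_2u_3)$ of $\g$ takes the value $w^2-4$ on $(\hat h,\hat hN,N/\tr N^2)$. By Lemma~\ref{lem:vol}, the determinant in \eqref{eq:det} is therefore a fixed constant multiple of
\[
T:=\theta^{-1}(dG\wedge\sigma)(\partial_x,\partial_y).
\]

Only the restriction of $\sigma$ to $\mathcal S$ matters here. On $\mathcal S$, the matrix $n$ is a linear combination of $h$ and $1$, and the coefficient of $h$ is $\langle n\rangle/\langle h\rangle=y/\theta$. Along $\mathcal S$ we also have
\[
d(n-h^2)=\sigma\,\hat hh^2=\sigma\bigl((w^2-2)h-w\bigr)
\]
at our point. Comparing coefficients of $h$ gives
\[
\sigma\equiv\frac{d(y/\theta-w)}{w^2-2}\pmod{dG}.
\]

On the lines, differentiation with $z$ fixed gives
\[
\begin{array}{c|cccc}
&\theta&w&dG&d(y/\theta-w)\\\hline
L_0&1&0&2\,dx-z\,dy&-z\,dx+(6-z^2)\,dy\\
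L_1&-1&-1&-3\,dx+2z\,dy&-z\,dx+(2z^2-4)\,dy
\end{array}
\]
and the stated values follow. The map $(a,b)\mapsto(-a,-b)$ exchanges $L_1$ and $L_{-1}$. It changes neither $z$ nor the adjoint representation, so $T$ is the same on both.

On $\Qc$ we have $\theta=1$ and $w=y$. The last equation of \eqref{eq:onS} gives
\[
\sigma\equiv-\frac{t+1}{y(t-1)}\,d\theta,\qquad\text{where}\quad
d\theta=\frac{2(2t-3)}{S_5(x)}(x\,dx+y\,dy).
\]
The vector field $y\partial_x-x\partial_y$ is tangent to the cylinder $x^2+y^2=3$, on which $G=S_5(x)\bigl(y(y^2-1)z-x\bigr)$. Therefore, on $\Qc$,
\[
yG_x-xG_y=-S_5(x)\bigl(x(3t-1)z+y\bigr)=S_5(x)\,\frac{2t^2-9t+3}{y(t-1)} .
\]
Combining these, $T=-2(t+1)(2t-3)(2t^2-9t+3)/\bigl(t(t-1)^2\bigr)$, as claimed.
\end{proof}

For generic $C$, each line has one point with $z=C$. Each of the three roots of $Z(t)=C^2$ gives two such points on $\Qc$. So the sum of $1/T$ over $\Qc$ is the sum of the residues of
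\[
\frac{-dt}{t(t-1)(t+1)(2t-3)(Z(t)-C^2)}
\]
at these three roots. The only other poles of this form are $t=-1$ and $t=\frac32$, where $Z=-1$ and $Z=4$. Applying the residue theorem and adding the three lines, we find
\begin{align*}
\sum_{z=C}\frac1T&=\frac{1}{10(C^2+1)}-\frac{4}{15(C^2-4)}+\frac{2}{3(C^2-4)}-\frac{1}{2(C^2-3)}\\
&=\frac{2}{(C^2+1)(C^2-3)(C^2-4)} .
\end{align*}
This is the formula in Theorem~\ref{thm:counter}.

\subsection{For the other boundary curves}

Let $\gamma=\mu^p\lambda^q$, and write $m=E_\mu$ and $l=E_\lambda$. We work on the smooth complete models of the double covers $z=m+m^{-1}$ of the four curves, and we normalize $\omega=d\log m/T$. Let $I(c)$ be the left side of \eqref{eq:van} at $C=c+c^{-1}$. Up to a constant, $I(c)\,dc/c$ is the push-forward of $\omega$ under $E_\gamma$, taken over the components on which $E_\gamma$ is non-constant. It suffices to show that this push-forward has a pole.

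Over $\Qc$ we have
\begin{equation}\label{eq:omegaQ}
\omega=\frac{-dt}{4t(t-1)(t+1)(2t-3)(m^2-m^{-2})}.
\end{equation}
This is holomorphic over $t=0,1,\infty$. It is also holomorphic over the roots of $2t^2-9t+3$, where $z^2\neq0,4$. At the other points, $\omega=d\log m/T$ can have a pole only where $T=0$. So the poles of $\omega$ are as follows.
\begin{itemize}
\item There are simple poles over $t=-1$ on $\Qc$, where $m^2+m^{-2}=-3$.
\item There are simple poles over $z^2=3$ on $L_{\pm1}$, where $|m|=1$.
\item There are double poles with $m=\pm1$: two on $L_0$, and four over $t=\frac32$ on $\Qc$.
\end{itemize}
All of these lie over reducible characters. Since $[\lambda]=-5[\mu]$ in $H_1(M)$, we have $E_\gamma=m^{p-5q}$ at each of them.

Suppose that $p\neq5q$. Then $|E_\gamma|$ differs over $t=-1$ and $t=\frac32$, so $E_\gamma$ is non-constant over $\Qc$. There are four poles with $|m|>1$. They share the same value of $m^2$, so by \eqref{eq:omegaQ} they have the same non-zero residue. They are the only poles mapped to the circle $|c|=|m|^{p-5q}$. The push-forward therefore has a pole on that circle.

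Suppose that $p=5q$, so that we may take $\gamma=\mu^5\lambda$. Near a double pole put $\varepsilon=\log(\pm m)$. By Lemma~\ref{lem:T}, the leading term of $\omega$ is $d\varepsilon/(6\varepsilon^2)$ on $L_0$ and $-d\varepsilon/(30\varepsilon^2)$ on $\Qc$. Since $\lambda$ commutes with $\mu$,
\[
\frac{l-l^{-1}}{m-m^{-1}}=\frac{\langle\lambda\rangle}{\langle\mu\rangle}=-S_5(x).
\]
At the double poles $l=m=\pm1$, so $d\log E_\gamma/d\varepsilon=5-S_5(x)$ there. This equals $4$ on $L_0$ and $\frac{25}4$ on $\Qc$. Hence the push-forward has a double pole at $c=1$, with leading coefficient
\[
2\cdot\frac46-4\cdot\frac{25}{120}=\frac12\neq0 .
\]
This completes the proof of Theorem~\ref{thm:counter}. \qed

\end{document}
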